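# Sharp rates of convergence for maximum likelihood estimators of local dependence random graph models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local dependence random graph models split a network into independent block-based subgraphs, within which edges may be dependent. Stewart (2024) bounded the $\ell_2$-error of the maximum likelihood estimator of a $d$-dimensional parameter by $C\sqrt{\kappa d/\Lambda}$, under restrictions on the dimension and the block sizes. Here $\Lambda$ is the smallest eigenvalue of the Fisher information near the true parameter and $\kappa$ is a condition number. We remove these restrictions and determine the optimal rate. It is governed by the ratio $\rho$ of the squared range of one subgraph's sufficient statistic to $\Lambda$.

First, if $\rho\le1$, the error is at most the Cramér–Rao bound multiplied by $1+O(\sqrt\rho)$, whatever the condition number. For bounded blocks, this extends the admissible number of parameters from the square root of the number of subgraphs to the whole range in which consistency is possible. Second, for arbitrary blocks, the factor $\kappa$ can be replaced by $\log(e+\min\{\kappa,\rho\})$. Third, no estimator can remove this logarithm, even in dimension three. Thus a lower bound $\Lambda$ on the Fisher information of an exponential family does not imply that the rate $\sqrt{d/\Lambda}$ is attainable.

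## 1. Introduction

The local dependence random graph models of Schweinberger and Handcock (2015) allow transitivity and other forms of dependence, while leaving enough independence for inference from a single network. Schweinberger and Stewart (2020) proved consistency of maximum likelihood estimators. Stewart (2024) obtained rates of convergence in the $\ell_2$-norm and used them to derive a multivariate normal approximation.

Stewart's Theorem 2.1 leaves two questions open. Its bound grows as the square root of a condition number, and is shown to be minimax optimal only for well-conditioned models. It also limits the block sizes and the dimension jointly: even with bounded blocks and bounded average eigenvalues, a network on $N$ nodes may have only $O(\sqrt N)$ within-block parameters.

We address both questions, assuming only a local lower bound on the Fisher information. The contributions are:

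1. A bound on the $\ell_2$-error with the exact leading constant, valid when no single subgraph is too influential (Theorem 2.1). With bounded blocks it allows $o(N)$ within-block and $o(N^2)$ between-block parameters.
2. A bound for arbitrary block sizes, in which the condition number enters only through its logarithm (Theorem 2.2).
3. Lower bounds, valid for all estimators, which match both results (Theorems 2.4 and 2.6).

As a by-product, the condition $p^5=o(N)$ in Stewart's normal approximation is relaxed to $p^2=o(N)$ (Corollary 2.7).

### 1.1. Local dependence random graph models

Partition $N$ nodes into known blocks $\mathcal A_1,\dots,\mathcal A_K$, the largest of size $A_{\max}$. Write $X_{k,k}$ for the subgraph inside $\mathcal A_k$ and $X_{k,l}$ for the subgraph between $\mathcal A_k$ and $\mathcal A_l$. The model is
$$
\mathbb P_\theta(X=x)=\prod_{1\le k\le l\le K}h_{k,l}(x_{k,l})\exp\big(\langle\theta_{k,l},s_{k,l}(x_{k,l})\rangle-\psi_{k,l}(\theta_{k,l})\big),
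$$
where $\theta_{k,k}=\theta_W\in\mathbb R^p$ and $\theta_{k,l}=\theta_B\in\mathbb R^q$ for $k<l$. The reference functions $h_{k,l}\ge0$ and sufficient statistics $s_{k,l}$ are known and may vary between subgraphs. Stochastic block models and models with transitive-edge or nodal covariate terms are examples.

## 2. Theoretical guarantees

Section 2.1 fixes notation, Section 2.2 contains the upper and lower bounds, and Section 2.3 treats the normal approximation. All proofs are in the supplement. Unless stated otherwise, $C$ and $c$ are positive universal constants that may change from line to line, and $\|\cdot\|$ is the $\ell_2$-norm.

### 2.1. Preliminaries for exponential families

The likelihood factorizes into a within-block part and a between-block part. We treat both at once by letting $(\theta,d,n)$ stand for either $(\theta_W,p,K)$ or $(\theta_B,q,\binom K2)$.

Let $\theta^\star$ be the true parameter. Let $\xi_1,\dots,\xi_n$ be the sufficient statistics of the $n$ relevant subgraphs, centered under $\theta^\star$. They are independent. Put
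$$
S=\sum_{k=1}^n\xi_k,\qquad \psi_k(u)=\log\mathbb E e^{\langle u,\xi_k\rangle},\qquad \psi=\sum_{k=1}^n\psi_k .
$$
The log-likelihood ratio of $\theta^\star+u$ to $\theta^\star$ is $\ell(u)=\langle u,S\rangle-\psi(u)$. The Fisher information is $I(\theta^\star+u)=\nabla^2\psi(u)$, and we abbreviate $I=I(\theta^\star)$. If $I$ is invertible, the maximum likelihood estimator $\widehat\theta$ is unique when it exists.

### 2.2. Convergence rates of maximum likelihood estimators

**Assumption 1.** There are $\epsilon>0$ and $\Lambda>0$ such that $\lambda_{\min}(I(\theta))\ge\Lambda$ whenever $\|\theta-\theta^\star\|\le\epsilon$.

Both numbers may depend on $N$. Let $R$ bound the Euclidean diameter of the support of every $\xi_k$, and define
$$
v=\operatorname{tr}(I^{-1}),\qquad \kappa=\frac{\lambda_{\max}(I)}{\Lambda},\qquad \rho=\frac{R^2}{\Lambda}.
$$
Thus $v\le d/\Lambda$ is the Cramér–Rao bound for the squared error.

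Since $\widehat\theta$ fails to exist with positive probability, we measure risk by the truncated loss
$$
\mathcal L(\widetilde\theta,\theta)=\min\{\|\widetilde\theta-\theta\|,\ \epsilon/2\}.
$$
Distances to a nonexistent estimator are taken to be infinite.

**Remark 1 (Discussion of Assumption 1).** Assumption 1 is Stewart's Assumption 2, with $\Lambda=n\widetilde\lambda^\epsilon_{\min}$ in his notation. His Theorem 2.1 takes $\epsilon$ fixed and also requires $d\ge\log N$ and his Assumptions 1, 3 and 4. These give, respectively,
$$
R^2\le C_1dA_{\max}^4,\qquad \kappa d/\Lambda\to0,\qquad d^2A_{\max}^4\le\lambda_{\max}(I), \tag{1}
$$
where $C_1$ depends on his bound for the sufficient statistics. His conclusion is that, for large $N$ and with probability at least $1-N^{-2}$,
$$
\|\widehat\theta-\theta^\star\|=O\big(\sqrt{\kappa d/\Lambda}\big). \tag{2}
$$

Other analyses of likelihood estimators in growing dimension include Portnoy (1988), Bach (2010), Ostrovskii and Bach (2021), Spokoiny (2024), and Chardon, Lerasle and Mourtada (2024). They use control of third derivatives, moment conditions on projections, or regularity of a random design. When only boundedness is available, the usual self-concordance argument needs $d\rho=O(1)$, so that the information is nearly constant on a ball containing $\widehat\theta$. Our proofs do not need this.

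#### 2.2.1. Upper bounds on the $\ell_2$-error

**Theorem 2.1.** *Suppose that Assumption 1 holds and $\rho\le1$. Then*
$$
\big(\mathbb E\,\mathcal L(\widehat\theta,\theta^\star)^2\big)^{1/2}\le(1+C\sqrt\rho)\sqrt{\operatorname{tr}(I^{-1})}. \tag{3}
$$
*If moreover $1\le t\le c/\rho$ and $v+t/\Lambda\le c\epsilon^2$, then, with probability at least $1-2e^{-t}$, the estimator $\widehat\theta$ exists and satisfies*
$$
\|\widehat\theta-\theta^\star\|\le(1+C\sqrt{\rho t})\sqrt v+C\sqrt{t/\Lambda}, \tag{4}
$$
$$
\|\widehat\theta-\theta^\star-I^{-1}S\|\le C\sqrt\rho\,\big(\sqrt v+t/\sqrt\Lambda\big). \tag{5}
$$

Consider bounded blocks and bounded coordinates of the statistics, with $\epsilon$ fixed and $\Lambda/n$ bounded away from zero. Then $\rho=O(d/n)$, so (3) gives consistency with the Cramér–Rao constant whenever $p=o(N)$ and $q=o(N^2)$. This range cannot be enlarged: $v\ge d^2/\operatorname{tr}I$ is at least of order $d/n$, and Theorem 2.4 below applies. By comparison, (1) forces $p=O(\sqrt N)$ and $q=O(N)$ when $\lambda_{\max}(I)/n$ is bounded.

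The next result has no condition on $\rho$.

**Theorem 2.2.** *Suppose that Assumption 1 holds, and put $M=e+\min\{\kappa,\rho\}$. Then*
$$
\mathbb E\,\mathcal L(\widehat\theta,\theta^\star)^2\le C\,\frac{d\log M}{\Lambda}. \tag{6}
$$
*For every $t\ge1$, with probability at least $1-2e^{-t}$, the estimator $\widehat\theta$ exists and*
$$
\|\widehat\theta-\theta^\star\|^2\le\frac C\Lambda\Big[d\log\Big(M+\frac{\rho t^2}{d}\Big)+t\Big], \tag{7}
$$
*provided the right side is at most $\epsilon^2$.*

Since $M\le e+\kappa$, the bound (6) is uniform over block sizes. It even applies to the within-block parameter when $K=1$.

Logarithmic factors arise in covering and mixture bounds for likelihood ratios; see Chowdhury et al. (2023) and Lee, Yun and Jun (2024). The part of Theorem 2.2 involving $\kappa$ uses that familiar idea. Replacing $\kappa$ by $\rho$, and proving Theorem 2.1, rest instead on a decomposition of the score (Lemma S.1).

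**Corollary 2.3.** *Under the hypotheses of Stewart's Theorem 2.1, for all large $N$ and with probability at least $1-N^{-2}$, both parameter vectors satisfy*
$$
\|\widehat\theta-\theta^\star\|\le C'\sqrt{d\log(e\kappa)/\Lambda},
$$
*where $C'$ depends only on the constant $C_1$ in (1).*

#### 2.2.2. Minimax risk and optimal rates of convergence

The first lower bound applies to every model. Infima range over all estimators.

**Theorem 2.4.** *Under Assumption 1, for every $\tau>0$ with $\tau\sqrt v\le\epsilon/4$,*
$$
\inf_{\widetilde\theta}\ \sup_{\|\theta-\theta^\star\|\le\tau\sqrt v}\mathbb E_\theta\,\mathcal L(\widetilde\theta,\theta)^2\ \ge\ \frac{v}{e^{\tau^2\rho/2}+\pi^2/\tau^2}.
$$

**Corollary 2.5.** *Suppose that Assumption 1 holds at every point of the sets $\Theta_N$, with $\rho\to0$ and $v/\epsilon^2\to0$ uniformly. Let $\Theta_N^+$ be the $\epsilon$-neighborhood of $\Theta_N$. Then*
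$$
\sup_{\theta\in\Theta_N}\mathbb E_\theta\,\mathcal L(\widehat\theta,\theta)^2\le(1+o(1))\inf_{\widetilde\theta}\sup_{\theta\in\Theta_N^+}\mathbb E_\theta\,\mathcal L(\widetilde\theta,\theta)^2 .
$$

Stewart's Corollary 2.4 gives optimality up to an unspecified constant when the eigenvalues are comparable. Corollary 2.5 has constant one and allows any condition number.

One might expect that the logarithm in Theorem 2.2 comes from the proof, or that another estimator attains $\sqrt{d/\Lambda}$. Neither is the case.

Let $\mathcal M$ be the class of models with blocks of size $A$ and $n$ relevant subgraphs, whose $d$-dimensional statistics satisfy $\|s_{k,l}\|_\infty\le\binom A2$. For a model in $\mathcal M$, let $\Theta$ be the set of $\theta^\star$ such that all eigenvalues of $I(\theta)/n$ lie in $[\lambda,\overline\lambda]$ whenever $\|\theta-\theta^\star\|\le\epsilon$. Define
$$
\mathcal R=\sup_{\mathcal M}\ \inf_{\widetilde\theta}\ \sup_{\theta\in\Theta}\mathbb E_\theta\,\mathcal L(\widetilde\theta,\theta).
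$$
The estimator is allowed to depend on the model.

**Theorem 2.6.** *Put*
$$
M_0=\min\Big\{\frac{\overline\lambda}{\lambda},\ \frac{dA^4}{n\lambda}\Big\},\qquad r_0=\sqrt{\frac{d\log M_0}{n\lambda}} .
$$
*Suppose that $d\ge3$, $M_0\ge C$, $r_0\le\min\{1,\epsilon\}$ and $n\ge Cd^2\lambda\epsilon^2$. Then*
$$
c\,r_0\le\mathcal R\le C\,r_0,
$$
*and the maximum likelihood estimator attains the upper bound.*

The rate is therefore sharp jointly in the dimension, the number of subgraphs, the block size and both eigenvalue bounds. The logarithm is needed even under all of Stewart's within-block assumptions (Remark S.1).

Some condition on $d$ is necessary. For $d=1$ and $r\le\epsilon$, Chernoff's bound gives $\mathbb P(|\widehat\theta-\theta^\star|\ge r)\le2e^{-\Lambda r^2/2}$.

### 2.3. Convergence rates of the multivariate normal approximation

Let $\rho_W$ and $\rho_B$ be the values of $R^2/\lambda_{\min}(I)$ for the two parts. In this subsection, $\theta$, $I$ and $S$ refer to the full $(p+q)$-dimensional model. As in Stewart's Theorem 2.5, define the perturbation $\Delta$ by
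$$
I^{1/2}(\widehat\theta-\theta^\star)+\Delta=I^{-1/2}S .
$$

**Corollary 2.7.** *Suppose that $I$ is invertible and $\rho_W(p+\log N)+\rho_B(q+\log N)\le c$. Let $Z$ be standard normal in $\mathbb R^{p+q}$. For all convex Borel sets $\mathcal C$,*
$$
|\mathbb P(I^{-1/2}S\in\mathcal C)-\mathbb P(Z\in\mathcal C)|\le17\sqrt{p\rho_W+q\rho_B}.
$$
*With probability at least $1-N^{-2}$, the estimator $\widehat\theta$ exists and*
$$
\|\Delta\|\le C\big[\sqrt{\rho_W}(\sqrt p+\log N)+\sqrt{\rho_B}(\sqrt q+\log N)\big].
$$

The first inequality is a direct application of Zhilova (2026), and the second follows from (5). In the bounded-block setting above, both bounds vanish if $p^2=o(N)$ and $q^2=o(N^2)$. Stewart requires $p^5=o(N)$ and $q^5=o(N^2)$. The quadratic condition goes back to Portnoy (1988) for identically distributed observations under additional moment assumptions.

## 3. Conclusions

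The accuracy of maximum likelihood in these models changes at $\rho\asymp1$. Below this level, the trace of the inverse information bounds the risk up to a constant, and is the exact minimax benchmark as $\rho\to0$. Above it, the worst-case squared error is of order $(d/\Lambda)\log(e+\min\{\kappa,\rho\})$, and no estimator does better.

We have not decided whether the logarithm is needed when $d=2$, or whether the condition $n\ge Cd^2\lambda\epsilon^2$ can be dropped from Theorem 2.6. The sufficient statistics in that lower bound are constructed for the purpose, and particular network specifications may admit better rates.

# Supplement

We use two standard inequalities. First, if $y$ is a probability density with respect to a probability measure $P$, then
$$
P[yf]-\log P[e^f]\le P[y\log y]\le P[(y-1)^2], \tag{8}
$$
where $P[\cdot]$ denotes integration.

The second follows from Theorem 1.1 of Klein and Rio (2005). Let $Z=\sup_{u\in\mathcal U}|\langle u,S\rangle|$, where $|\langle u,\xi_k\rangle|\le b$ and $u^\top Iu\le\sigma^2$ for all $u\in\mathcal U$ and all $k$. For $t,\delta>0$, with probability at least $1-e^{-t}$,
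$$
Z\le(1+\delta)\mathbb EZ+\sigma\sqrt{2t}+(3+1/\delta)bt. \tag{9}
$$

Let $P_k$ be the law of $\xi_k$ and put $\mu=\sum_kP_k$, so that $\int xx^\top d\mu=I$. Define
$$
H(x,y)=x^\top I^{-1}y,\qquad a(x)=H(x,x),\qquad \eta=\int a^2\,d\mu .
$$
Then $H$ is the kernel of the orthogonal projection of $L^2(\mu)$ onto the linear functions, and $\int H(x,y)^2\mu(dx)=a(y)$.

On the support of $\mu$ we have $\|x\|\le R$, $a(x)\le\rho$ and $a(x)^2\le R^2\|I^{-1}x\|^2$. Hence
$$
\int a\,d\mu=d,\qquad \eta\le R^2v\le\rho d. \tag{10}
$$
Finally, write $\widehat u=\widehat\theta-\theta^\star$, $g=I^{-1}S$, $T_s(x)=H(x,s)$ and $T=T_S$.

## S.1. Proof of Theorem 2.1

Let $\phi(t)=t^4e^{|t|}$. For $s\in\mathbb R^d$ define
$$
J(s)=\inf_{|w|\le1/4}\Big\{\int\big[(w-T_s)^2+\phi(T_s)\big]d\mu+\frac1\Lambda\Big\|s-\int x\,w(x)\,d\mu\Big\|^2\Big\},
$$
where $w$ ranges over functions on the support of $\mu$. The expression in braces is jointly convex in $(s,w)$. Thus $J$ is finite, convex and even, with $J(0)=0$.

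By Lemma S.2 below, on the event $\|g\|\le\epsilon/2$,
$$
\Lambda\min\{\|\widehat u-g\|,\epsilon/2\}^2\le CJ(S). \tag{11}
$$

**Risk bound.** For nonzero $x$ in the support of $\mu$, the variable $T(x)/\sqrt{a(x)}$ has variance one. It is a sum of independent centered variables bounded by $\sqrt\rho\le1$. Its exponential moments of any fixed order are therefore bounded by universal constants. As $a(x)\le1$, it follows that $\mathbb E\phi(4T(x))\le Ca(x)^2$.

Take $w$ from Lemma S.1 and use $4w$ in the definition of $J(4S)$. This gives
$$
\mathbb EJ(S)\le\mathbb EJ(4S)\le C\eta. \tag{12}
$$
We also have
$$
\mathcal L(\widehat\theta,\theta^\star)\le\|g\|+\mathbf 1\{\|g\|\le\epsilon/2\}\min\{\|\widehat u-g\|,\epsilon/2\}.
$$
Since $\mathbb E\|g\|^2=v$ and $\eta/\Lambda\le\rho v$, Minkowski's inequality with (11) and (12) proves (3).

**Deviation bound.** Put $\beta=28\sqrt t$, and take $c$ small enough that $\sqrt\rho\,\beta\le1/4$. If $a(s)\le\beta^2$, then $|T_s|\le\sqrt\rho\,\beta\le1/4$ on the support of $\mu$. The choice $w=T_s$ then gives
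$$
J(s)\le2\rho\beta^2\int T_s^2\,d\mu\le2\rho\beta^4 .
$$

Let $\tau=\mathbb EJ(4S)+2\rho\beta^4$, and let $\|\cdot\|_{\mathcal K}$ be the gauge of the symmetric convex set $\mathcal K=\{J\le\tau\}$. Convexity gives $\|s\|_{\mathcal K}\le1+J(s)/\tau$. Applied to $s=4S$, this yields $\mathbb E\|S\|_{\mathcal K}\le1/2$.

The set $\mathcal K$ contains the ellipsoid $\{a(s)\le\beta^2\}$, so every $u$ in its polar satisfies $u^\top Iu\le\beta^{-2}$. Apply (9) to the polar, with $\sigma=1/\beta$, $b=\sqrt\rho/\beta$ and $\delta=1/2$. Since $\rho t\le1$, with probability at least $1-e^{-t}$,
$$
\|S\|_{\mathcal K}\le\tfrac34+7\sqrt t/\beta=1,
$$
and hence $J(S)\le\tau\le C(\eta+\rho t^2)$.

Next apply (9) to $\|g\|$, with $\sigma=\Lambda^{-1/2}$, $b=\sqrt{\rho/\Lambda}$ and $\delta=\sqrt{\rho t}$. With probability at least $1-e^{-t}$,
$$
\|g\|\le(1+\sqrt{\rho t})\sqrt v+6\sqrt{t/\Lambda}.
$$
For small enough $c$, both this bound and the right side of (5) are below $\epsilon/2$. On the intersection of the two events, (11) gives existence and (5). The triangle inequality gives (4). ∎

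### S.1.1. Auxiliary results for Theorem 2.1

The identity $S=\int xT(x)\,d\mu$ represents the observed score by reweighting each $P_k$ with $1+T$. These weights can be negative. The first lemma shows that truncating them leaves a residual of small Euclidean norm, with no dependence on $\lambda_{\max}(I)$.

**Lemma S.1.** *Under Assumption 1, for every value of $\rho$, there are a random function $w$ with $|w|\le1/16$ and a random vector $\zeta$ such that $S=\int x\,w(x)\,d\mu+\zeta$ and*
$$
\mathbb E\!\int w^2d\mu\le d,\qquad \mathbb E\!\int(w-T)^2d\mu\le C(1+\rho)\eta,\qquad \mathbb E\|\zeta\|^2\le C(1+\rho)R^2\eta .
$$

*Proof.* Let $\chi(t)=\tanh(32t)/32$ and $f(t)=t-\chi(t)$. Then $|f(t)|+|f'(t)|\le Ct^2$ and $|f''|\le C$. Define
$$
w(x)=\chi(T(x))-\mathbb E\chi(T(x)).
$$
We have $|w|\le1/16$ and $\mathbb Ew(x)^2\le\mathbb ET(x)^2=a(x)$, which proves the first bound.

Since $\mathbb ET(x)=0$, we have $T-w=f(T)-\mathbb Ef(T)$. Also $H(x,y)^2\le\rho\,a(x)$ for $y$ in the support of $\mu$. Therefore
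$$
\mathbb ET(x)^4\le3a(x)^2+\int H(x,y)^4\mu(dy)\le(3+\rho)a(x)^2. \tag{13}
$$
This proves the second bound.

The residual is $\zeta=F(S)-\mathbb EF(S)$, where $F(s)=\int xf(T_s(x))\,d\mu$. Let $(\xi_j')$ be an independent copy of $(\xi_j)$. The Efron–Stein inequality, applied to each coordinate, gives
$$
\mathbb E\|\zeta\|^2\le\sum_j\mathbb E\|F(S)-F(S-\xi_j)\|^2=\sum_j\mathbb E\|F(S-\xi_j+\xi_j')-F(S-\xi_j)\|^2 .
$$
By the mean value theorem and the bound on $f''$, the last difference equals
$$
\int x\,f'(T(x))\,H(x,\xi_j')\,\mu(dx)+E_j,
$$
where
$$
\|E_j\|\le CR\int\big[H(x,\xi_j)^2+H(x,\xi_j')^2\big]\mu(dx)=CR\,[a(\xi_j)+a(\xi_j')].
$$
Thus $\sum_j\mathbb E\|E_j\|^2\le CR^2\eta$.

Because $\xi_j'$ is independent of $T$, the main terms contribute
$$
\mathbb E\int\Big\|\int xf'(T(x))H(x,y)\,\mu(dx)\Big\|^2\mu(dy)\le\mathbb E\int\|x\|^2f'(T(x))^2\,\mu(dx).
$$
Here we used that $H$ is a projection kernel. By (13), the right side is at most $C(1+\rho)R^2\eta$. ∎

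**Lemma S.2.** *Under Assumption 1, inequality (11) holds whenever $\|g\|\le\epsilon/2$.*

*Proof.* Fix any $w$ with $|w|\le1/4$ and put $\zeta=S-\int xw\,d\mu$. The functions $y_k=1+w-P_k[w]$ take values in $[1/2,3/2]$. They are probability densities with respect to $P_k$, and $\sum_kP_k[y_kx]=S-\zeta$.

By (8), for every $u$,
$$
\ell(u)\le\langle u,\zeta\rangle+\sum_kP_k[y_k\log y_k].
$$
Since $\psi_k(g)\le P_k[e^T]-1$, we also have
$$
\ell(g)\ge\langle g,\zeta\rangle+\sum_kP_k[y_kT-e^T+y_k].
$$

For $y\in[1/2,3/2]$ and $t\in\mathbb R$,
$$
y\log y-yt+e^t-y\le C\big[(y-1-t)^2+\phi(t)\big].
$$
Indeed, the left side is at most $(y-e^t)^2e^{-t}$, which settles the case $|t|\le1$. For $|t|>1$ it is at most $Ce^{|t|}$.

As $P_k[T]=0$, we have $P_k[(y_k-1-T)^2]\le P_k[(w-T)^2]$. Combining these bounds,
$$
\ell(u)-\ell(g)\le\|u-g\|\,\|\zeta\|+C\int\big[(w-T)^2+\phi(T)\big]d\mu. \tag{14}
$$

Now let $u$ maximize $\ell$ over the closed ball of radius $\epsilon/2$ around $g$. An interior maximizer is the unique global one, so $\|u-g\|=\min\{\|\widehat u-g\|,\epsilon/2\}$. Assumption 1 holds on this ball, and the first-order condition at $u$ gives $\ell(u)-\ell(g)\ge\Lambda\|u-g\|^2/2$.

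Insert this in (14), use $\|u-g\|\|\zeta\|\le\Lambda\|u-g\|^2/4+\|\zeta\|^2/\Lambda$, and take the infimum over $w$. ∎

## S.2. Proofs of Theorem 2.2 and Corollary 2.3

Fix $r\le\epsilon$ such that $D=\Lambda r^2/2\ge d$. For $y>0$ define
$$
\mathcal B_y=\{u:\|u\|\le r,\ \psi(u)\le y\},\qquad Z_y=\sup_{u\in\mathcal B_y}|\langle u,S\rangle| .
$$

**Covering argument.** We claim that
$$
\mathbb P(\|\widehat u\|\ge r)\le\mathbb P(Z_y\ge y)+\big[3e(1+4y/d)\big]^de^{-D}. \tag{15}
$$

Suppose that $\|\widehat u\|\ge r$ and $Z_y<y$. The maximizer $u$ of $\ell$ over the ball of radius $r$ lies on its boundary, so strong concavity gives $\ell(u)\ge D$.

Moreover $u\in\mathcal B_y$. Otherwise some $u'$ on the segment from $0$ to $u$ would have $\psi(u')=y$. Concavity would give $\ell(u')\ge0$, whereas $\ell(u')\le Z_y-y<0$.

Put $\delta=d/(d+4y)$. The set $\mathcal B_y$ lies in the symmetric convex body $\mathcal B_y-\mathcal B_y$. By the volume bound for covering numbers, it is covered by at most $(3/\delta)^d$ translates of $\delta(\mathcal B_y-\mathcal B_y)$. In each nonempty intersection of a translate with $\mathcal B_y$, choose a point $u_i$ minimizing $\psi$. These points are deterministic.

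If $u$ lies in the $i$th translate, then
$$
\ell(u_i)\ge\ell(u)-4\delta Z_y\ge D-d.
$$
Since $\mathbb Ee^{\ell(u_i)}=1$, Markov's inequality and a union bound prove (15).

**Bounding $Z_y$.** We have $Z_y\le y/2+Y$, where
$$
Y=\sup_{\|u\|\le r}\{|\langle u,S\rangle|-\psi(u)/2\}\ge0 .
$$
There are two bounds on $\mathbb EY$. First, $\psi\ge0$ gives $Y\le r\|S\|$, so $\mathbb EY\le\sqrt{2\kappa dD}$.

Second, take $w$ and $\zeta$ from Lemma S.1 and apply (8) to the densities $1\pm2(w-P_k[w])$. Summing over $k$,
$$
2|\langle u,S-\zeta\rangle|\le\psi(u)+4\int w^2d\mu .
$$
Hence $Y\le2\int w^2d\mu+r\|\zeta\|$. Using $r^2R^2=2D\rho$ and (10), we get $\mathbb EY\le2d+C(1+\rho)^{3/2}\sqrt{dD}$.

Together, the two bounds give, for a universal $C_2\ge1$,
$$
\mathbb EY\le C_2M^{3/2}D. \tag{16}
$$

**Proof of (6).** Take $y=2C_2M^{3/2}De^{D/(2d)}$. Markov's inequality gives $\mathbb P(Z_y\ge y)\le e^{-D/(2d)}$. The last term of (15) is at most $(CM^{3/2}D/d)^de^{-D/2}$, which is at most $e^{-D/4}$ once $D\ge C_3d\log M$ for a large universal $C_3$.

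It follows that
$$
\mathbb P\big(\Lambda\mathcal L(\widehat\theta,\theta^\star)^2/2\ge D\big)\le2e^{-D/(4d)}\qquad\text{for all }D\ge C_3d\log M .
$$
When $D$ corresponds to $r>\epsilon$, this holds because the event is empty. Integration over $D$ proves (6).

**Proof of (7).** Let $b=1+rR$ and $\|u\|\le r$. Applying (8) to the densities $1+\langle u,x\rangle/(2b)$ gives
$$
\psi(u)\ge\Big(\frac1{2b}-\frac1{4b^2}\Big)u^\top Iu\ge\frac{u^\top Iu}{4b}.
$$
Thus (9) applies to $Z_y$ with $\sigma^2=4by$ and $\delta=1/2$. With probability at least $1-e^{-t}$,
$$
Z_y\le\tfrac34y+\tfrac32\mathbb EY+\sqrt{8bty}+5bt .
$$
The right side is less than $y$ if $y=C(M^{3/2}D+bt)$ with $C$ large.

Put $M_t=M+\rho t^2/d$. For $D\ge\max\{d,t\}$,
$$
bt=t+t\sqrt{2D\rho}\le D\big(1+\sqrt{2\rho t^2/d}\big),
$$
so $y\le CM_t^{3/2}D$. Choose $D=C_4(d\log M_t+t)$ with $C_4$ large. The last term of (15) is then at most $e^{-t}$, which proves (7). ∎

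**Proof of Corollary 2.3.** Take $t=4\log N\le4d$ in (7). By (1), $\rho d\le C_1\kappa$, so $\rho t^2/d\le16C_1\kappa$. The resulting bound is a constant multiple of $d\log(e\kappa)/\Lambda\le\kappa d/\Lambda\to0$, so it is eventually below $\epsilon^2$. The failure probability for the two parts together is at most $4N^{-4}\le N^{-2}$. ∎

## S.3. Proofs of Theorem 2.4 and Corollary 2.5

Let $(\lambda_j,o_j)$ be orthonormal eigenpairs of $I$. Use the prior
$$
\theta=\theta^\star+u,\qquad u=\tau\sum_j\lambda_j^{-1/2}z_jo_j,
$$
where the $z_j$ are independent with density $\cos^2(\pi z/2)$ on $[-1,1]$. Then $\|u\|\le\tau\sqrt v$, and the Fisher information of the prior is $I_0=\pi^2I/\tau^2$.

A covariance matrix is dominated by the second moment matrix, and $\psi_k\ge0$. Therefore
$$
I(\theta^\star+u)\preceq\int xx^\top e^{\langle u,x\rangle}d\mu .
$$
By Hoeffding's lemma, the prior mean of $e^{\langle u,x\rangle}$ is at most $e^{\tau^2a(x)/2}\le e^{\tau^2\rho/2}$. The prior mean $\overline I$ of $I(\theta)$ thus satisfies $\overline I\preceq e^{\tau^2\rho/2}I$.

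The multivariate van Trees inequality (Gill and Levit, 1995) bounds the Bayes squared error from below by $\operatorname{tr}[(\overline I+I_0)^{-1}]$. This gives the claimed bound for the untruncated loss.

Projecting an estimator onto the ball of radius $\tau\sqrt v$ around $\theta^\star$ does not increase its error and makes that error at most $\epsilon/2$. The bound therefore also holds for $\mathcal L$.

Corollary 2.5 follows from (3) and Theorem 2.4 by letting $\tau\to\infty$ slowly enough that $\tau^2\rho\to0$ and $\tau^2v/\epsilon^2\to0$ uniformly. ∎

## S.4. Proof of Theorem 2.6

For the upper bound, apply (6) with $\Lambda=n\lambda$ and $R^2=dA^4$.

For the lower bound, we combine independent copies of the three-dimensional family of Lemma S.3 below. Let $C_0$ and $c_1$ be the constants of that lemma. Put
$$
m=\lfloor c\log M_0\rfloor,\qquad \sigma=\sqrt{n\lambda/c_1},\qquad b=\sqrt m+\epsilon\sigma .
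$$
With $c$ small and $M_0$ large, we have $1\le m\le\log M_0$ and
$$
100\,e^{4C_0m}/c_1\le M_0. \tag{17}
$$

**The exponential family.** Split the coordinates of $\vartheta\in\mathbb R^d$ into $\lfloor d/3\rfloor$ triples and at most two spare coordinates. Observe the following variables, all independent.

- For each triple, one copy of the family of Lemma S.3.
- For each coordinate $i$ in a triple and each integer $k$ with $2\sqrt m\le|k|\le b+1$, a Bernoulli variable with log-odds $\vartheta_i-k$.
- For each spare coordinate, such a Bernoulli variable for every integer $k$ with $|k|\le b+1$.

The Bernoulli variables contribute a diagonal information matrix with entries at most $\sum_{k\in\mathbb Z}e^{-|\vartheta_i-k|}\le4$. The $i$th entry is at least $e/(1+e)^2>c_1$ if one of the integers used is within distance one of $\vartheta_i$.

Together with Lemma S.3(i) and (ii), this shows that all eigenvalues of the total information lie in $[c_1,e^{2C_0m}+4]$ throughout the cube $[-b,b]^d$.

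**Realization as a random graph.** Assign each observation to its own subgraph, and give unused subgraphs the statistic zero. Since $1\le m\le\log M_0\le\epsilon^2n\lambda$, the number of subgraphs needed is at most
$$
d(2b+4)\le Cd\epsilon\sqrt{n\lambda}\le n .
$$

As $r_0\le1$, we have $M_0\le A^4$. By (17), each sample space has at most $A\le2^{\binom A2}$ points. Identify these points with distinct configurations of the subgraph. Let the reference function equal the probabilities at $\vartheta=0$ on those configurations, and zero elsewhere.

Let $U$ be an orthogonal matrix with entries bounded in absolute value by $\sqrt{2/d}$, such as the discrete cosine matrix. Multiply all statistics by $\sigma U$, so that the natural parameter becomes $\theta=U\vartheta/\sigma$. Each original statistic has at most three nonzero coordinates. By (17), the new statistics satisfy
$$
\|s\|_\infty\le\sigma\sqrt{6/d}\;e^{C_0m}\le A^2/4\le\binom A2 .
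$$
The model thus belongs to $\mathcal M$. By (17) and the choice of $b$, we have $U\vartheta/\sigma\in\Theta$ for every $\vartheta$ in the cube $\mathcal Q=[-\sqrt m,\sqrt m]^d$.

**The prior.** Set the spare coordinates to zero. Independently for each triple, take the value $0$ with probability $1/2$, and otherwise a uniformly chosen $\vartheta^{(j)}$ from Lemma S.3(iii). This prior is supported on $\mathcal Q$, and the posterior factorizes over the triples.

For parameters in $\mathcal Q$, all Bernoulli variables of a given triple equal $\mathbf 1\{k<0\}$ with probability at least
$$
\prod_{i,k}\big(1+e^{-|\vartheta_i-k|}\big)^{-1}\ge e^{-12}.
$$
Let $Q_0$ and $Q_1$ be the laws of that triple's observations under the two halves of the prior. By Lemma S.3(iii),
$$
\sum_x\min\{Q_0(x),Q_1(x)\}\ge e^{-12}/10 .
$$

The third coordinate of the triple equals $0$ under $Q_0$ and $r\ge\sqrt m/2$ under $Q_1$. Its Bayes squared error is therefore at least
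$$
\frac{r^2}4\sum_x\min\{Q_0(x),Q_1(x)\}\ge cm .
$$
Summing over triples, every estimator of $\vartheta$ has Bayes squared error at least $cdm$.

Project the estimator onto $\mathcal Q$. Its error does not increase and is now at most $2\sqrt{dm}$. Its Bayes mean error is thus at least $cdm/(2\sqrt{dm})$.

On the $\theta$ scale, the projected error is at most $2\sqrt{dm}/\sigma\le2\sqrt{c_1}\,r_0\le\epsilon/2$. It is therefore bounded by the loss $\mathcal L$ of the original estimator. We conclude that
$$
\mathcal R\ge c\sqrt{dm}/\sigma\ge c\,r_0 .\qquad∎
$$

**Remark S.1.** Stewart's further assumptions do not remove the logarithm. Take $n=K\to\infty$, $\lambda=\epsilon=1$, $\overline\lambda=\sqrt K$ and $A=\lceil K^{3/8}\rceil$. Choose $d\asymp\log K$ with $d\ge\log N$ and $d$ not divisible by three.

The construction uses $o(K)$ blocks. Give $16d^2$ further blocks the statistic $\pm\binom A2$, with equal reference weights, in the direction of a spare coordinate. That coordinate is zero under the prior, so the lower bound is unchanged.

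At the points of the prior, $d^2A^4\le\lambda_{\max}(I)\le Cd^2A^4$ and $\Lambda\ge K$. The within-block parts of Stewart's Assumptions 1–4 therefore hold, with $\kappa\le Cd^2\sqrt K$. Yet the minimax risk is at least $c\sqrt{d\log K/K}$, which is at least a constant multiple of the bound in Corollary 2.3.

### S.4.1. Auxiliary result for Theorem 2.6

The family below has three components: the apex of a cone, its base circle, and the circle halfway between them. Noise is added to the apex and the base, and supplies the lower bound on the Fisher information. The middle circle has no noise. An observation on it is about equally likely under the zero parameter and under a mixture of distant parameters.

**Lemma S.3.** *Let $c_1=\frac25\cosh^{-2}(3)$. There is a universal $C_0$ such that, for every integer $m\ge1$, there is a finite exponential family $(P_\vartheta)_{\vartheta\in\mathbb R^3}$ with the following properties, where $G=2^m$.*

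*(i) The sample space has at most $e^{C_0m}$ points, and the statistic has norm at most $e^{C_0m}$.*

*(ii) For every $\vartheta$, the information dominates the diagonal matrix with entries $c_1\mathbf 1\{|\vartheta_i|\le2\sqrt m\}$.*

*(iii) There are a number $r\in[\sqrt m/2,\sqrt m]$, distinct outcomes $x_1,\dots,x_G$, and parameters $\vartheta^{(1)},\dots,\vartheta^{(G)}\in[-1,1]^2\times\{r\}$ such that $P_0(x_j)=1/(3G)$ and $P_{\vartheta^{(j)}}(x_j)\ge1/10$.*

*Proof.* Let $\mathbf e_j=(\cos(2\pi j/G),\sin(2\pi j/G))$, and for $y\in\mathbb R^2$ put
$$
F(y)=G^{-1}\sum_{j=1}^Ge^{\langle y,\mathbf e_j\rangle}.
$$
Jensen's inequality gives $F\ge1$ and $F(2y)\ge F(y)^2$. For $\|y\|\ge G^2$ we claim that
$$
F(y)\le\frac3G\max_je^{\langle y,\mathbf e_j\rangle},\qquad\text{and hence}\qquad F(2y)\ge\frac G9F(y)^2. \tag{18}
$$
Indeed, some $\mathbf e_j$ makes an angle at most $\pi/G$ with $y$. For each integer $i\ge0$, at most two of them make an angle $\alpha\in[2\pi i/G,2\pi(i+1)/G)\cap[0,\pi]$. For such an angle with $i\ge1$,
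$$
\cos(\pi/G)-\cos\alpha\ge\frac{2\alpha^2}{\pi^2}-\frac{\pi^2}{2G^2}\ge\frac{8i^2-5}{G^2}.
$$
Since $2+2\sum_{i\ge1}e^{5-8i^2}<3$, the claim follows.

**Construction.** Let $\gamma(z)=m\log\cosh(z/\sqrt m)$, the log-Laplace transform of a normalized sum of $m$ random signs. Define $r>0$ by $\cosh(r/\sqrt m)=\sqrt2$. Then $r\in[\sqrt m/2,\sqrt m]$ and $\gamma(r)=\frac12\log G$.

Let $V\in\mathbb R^3$ have three independent such sums as coordinates, with the law of the third exponentially tilted by $-r$. Writing $\vartheta=(\omega,z)\in\mathbb R^2\times\mathbb R$, its Laplace transform is
$$
\nu(\vartheta)=\exp\big(\gamma(\omega_1)+\gamma(\omega_2)+\gamma(z-r)-\gamma(r)\big).
$$
Since $\gamma\ge0$ and $|\gamma'|\le\sqrt m$, we have $\nu\ge G^{-1/2}$ everywhere, and $\nu\ge e^{-1}$ when $|z|\le m^{-1/2}$.

Put $L_1=2\sqrt m\,G^2$ and $L=L_1r+\frac12\log G\ge G^2$. Under $P_0$, draw $j$ uniformly and choose one of three labels with probability $1/3$ each. The corresponding statistics are
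$$
\text{apex: }(0,0,L_1)+V,\qquad \text{middle: }(L\mathbf e_j,0),\qquad \text{base: }(2L\mathbf e_j,-L_1)+V,
$$
where $V$ is independent of $j$ and the label. The outcome consists of the label and the statistic. Let $P_\vartheta$ be the exponential tilt of $P_0$. There are at most $3G(m+1)^3$ outcomes, so (i) holds.

Under $P_\vartheta$, the three labels have probabilities proportional to
$$
W_{\rm a}=e^{L_1z}\nu(\vartheta),\qquad W_{\rm m}=F(L\omega),\qquad W_{\rm b}=F(2L\omega)e^{-L_1z}\nu(\vartheta).
$$

**Proof of (ii).** We show that $W_{\rm a}+W_{\rm b}\ge\frac23W_{\rm m}$ for every $\vartheta$. Note that $W_{\rm a}+W_{\rm b}\ge2\nu(\vartheta)\sqrt{F(2L\omega)}$.

- If $\|L\omega\|\ge G^2$, use (18) and $\nu\ge G^{-1/2}$.
- If $|z|\le m^{-1/2}$, use $F(2L\omega)\ge F(L\omega)^2$ and $\nu\ge e^{-1}$.
- In the remaining case, $\max\{W_{\rm a},W_{\rm b}\}\ge e^{2G^2}G^{-1/2}\ge e^{G^2}\ge W_{\rm m}$.

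The label is therefore apex or base with probability at least $2/5$. Given either label and $j$, the vector $V$ has its own law tilted by $\vartheta$. By the law of total covariance, the information dominates
$$
\tfrac25\operatorname{diag}\big(\gamma''(\omega_1),\gamma''(\omega_2),\gamma''(z-r)\big).
$$
Since $\gamma''(z)=\cosh^{-2}(z/\sqrt m)$, this proves (ii).

**Proof of (iii).** Let $x_j$ be the middle outcome with index $j$, and let $\vartheta^{(j)}=(\mathbf e_j,r)$. By construction $P_0(x_j)=1/(3G)$.

At $\vartheta^{(j)}$, the bound $\gamma(z)\le z^2/2$ gives $\nu\le\sqrt{e/G}$. Using (18) and $e^{L_1r}=e^LG^{-1/2}$, we obtain
$$
W_{\rm a}\le\sqrt e\,\frac{e^L}G,\qquad W_{\rm m}\le3\frac{e^L}G,\qquad W_{\rm b}\le3\sqrt e\,\frac{e^L}G .
$$
The outcome $x_j$ has weight $e^L/G$. Its probability is thus at least $1/(3+4\sqrt e)>1/10$. ∎

## S.5. Proof of Corollary 2.7

Theorem 1.1 of Zhilova (2026) states the following. If independent centered vectors $Y_i$ have covariances summing to the identity, then the convex-set distance between $\sum_iY_i$ and a standard normal vector is at most $16.88\,(\sum_i\mathbb E\|Y_i\|^4)^{1/2}$.

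For the standardized subgraph statistics, the sum of fourth moments is at most $p\rho_W+q\rho_B$. This proves the first claim.

For the second, consider the within-block part and multiply its statistics by the inverse square root of its Fisher information. The information becomes the identity, so $v=p$, and we may take $R=\sqrt{\rho_W}$.

On the ball of radius $\epsilon=1/R$, the likelihood ratio of each subgraph is at least $e^{-1}$. A variance is the minimum over constants of a mean squared deviation, so all variances decrease by at most this factor. Hence Assumption 1 holds with $\Lambda=e^{-1}$.

Apply (5) with $t=4\log N$. Its conditions follow from $\rho_W(p+\log N)\le c$. The same argument applies to the between-block part, and a union bound completes the proof. ∎
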